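# Irreducibility of enumerable betting strategies in every order of play

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the universal left-c.e. supermartingale can be replaced by restricted enumerable strategies that choose the order in which they read the bits. The restriction is a commission $\eta_z$ on wagers on the $z$th bit, which is waived for one effectively declared outcome. We construct a single non-Martin-Löf-random real on which no such strategy succeeds whenever $\sum_z\eta_z^2=\infty$. This condition is exact: if the sum is finite, one monotonic strategy succeeds on every non-random real. The theorem contains both the separation of Kolmogorov–Loveland from Martin-Löf randomness, due to C. Liu and Meng, and the theorems of Barmpalias and L. Liu on kastergales and muchgales. It shows that free order of play and restricted enumerability fall short even when the same strategy uses both.

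## 1 Introduction

A gambler facing an infinite sequence of bits decides which bit to read next, which value to favor, and how much to stake. By Schnorr's theorem [17], a real is Martin-Löf random, or *1-random*, exactly when it defeats every gambler who reads from left to right and whose capital is a left-c.e. supermartingale. Such a gambler may revise a bet forever, in either direction. It has long been asked whether more constructive gamblers can do the same job. Two proposals have received particular attention:

- (a) keep the bets computable, but let the gambler choose the order of play;
- (b) keep the capital enumerable, but restrict the outcomes or positions on which it is wagered.

Proposal (a) gives Kolmogorov–Loveland randomness. Proposal (b) gives the kastergales, hitchgales and muchgales. Barmpalias and L. Liu [3] showed that (b) does not define 1-randomness, and C. Liu and Meng [10] recently showed the same for (a). Each proof relies on the weakness that the other proposal removes: the first needs a fixed order of play, and the second needs computable bets.

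This leaves two questions. Can gamblers who have both resources define 1-randomness? And how small a restriction is enough to stop them? We answer both:

> restricted enumerable strategies, in any orders of play, define 1-randomness if and only if some of them are subject to a square-summable restriction.

**Strategies that pay a commission.** A *supermartingale* is a function $M:2^{<\omega}\to[0,\infty)$ with $2M(\sigma)\ge M(\sigma0)+M(\sigma1)$. It is *left-c.e.* if its values are limits of uniformly computable nondecreasing sequences of nonnegative rationals.

**Definition 1.1 (Scan rules).** A *scan rule* is a partial computable $S:2^{<\omega}\to\omega$ with prefix-closed domain such that $S(\tau)\ne S(\sigma)$ whenever $\tau\prec\sigma\in\operatorname{dom}S$. The *run* of $S$ on a real $x$ is the finite or infinite sequence $y$ given by $y(t)=x(S(y{\upharpoonright}t))$, for as long as this is defined. The rule $S(\sigma)=|\sigma|$ is called *monotonic*.

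**Definition 1.2 ($\eta$-strategies).** A *commission* is a computable sequence $\eta=(\eta_z)$ of rationals in $[0,1]$. An *$\eta$-strategy* $(S,M,p)$ consists of a scan rule, a left-c.e. supermartingale and a partial computable boolean function. For every $\sigma\in\operatorname{dom}S$ and $c<2$ we require that either $p(\sigma){\downarrow}=c$ or

$$M(\sigma)\ \ge\ \frac{1+\eta_{S(\sigma)}}2\,M(\sigma c)+\frac{1-\eta_{S(\sigma)}}2\,M(\sigma(1-c)).\tag{1}$$

The strategy *succeeds* on $x$ if $M$ is unbounded along the run of $S$ on $x$.

Inequality (1) says that a wager $W$ on position $z$ costs a fee $\eta_zW$, unless it is placed on the declared outcome $p(\sigma)$. The declaration may come arbitrarily late, but it cannot be withdrawn. Examples include the following.

- A *kastergale* is a left-c.e. supermartingale that favors $p(\sigma)$ where $p$ is defined and favors neither outcome elsewhere. With any scan rule, it is an $\eta$-strategy for $\eta\equiv1$. Single-sided supermartingales and hitchgales are special cases.
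- A supermartingale *abstains* on a computable set $Z$ if $M(\sigma)\ge\max_cM(\sigma c)$ whenever $S(\sigma)\in Z$. It is then an $\eta$-strategy for $\eta=1_Z$. *Muchgales* are the monotonic case where $Z$ is a residue class.
- A *Kolmogorov–Loveland strategy* is a scan rule with a computable martingale, which may be taken to be rational-valued. Such a martingale is a kastergale.

### 1.1 Our contribution

**Theorem 1.3.** *There is a real $x$ which is not 1-random, such that no $\eta$-strategy succeeds on $x$ for any commission $\eta$ with $\sum_z\eta_z^2=\infty$.*

The examples give the following special case.

**Corollary 1.4.** *There is a non-1-random real $x$ such that, for every scan rule, the run on $x$ defeats every kastergale and every left-c.e. supermartingale that abstains on an infinite computable set of positions. In particular, $x$ is Kolmogorov–Loveland random.*

Theorem 1.3 also covers gamblers who may bet any amount on either outcome, in any order, at a fee as small as $1/\sqrt{z+1}$. Its hypothesis cannot be weakened. Say that a class of strategies *defines 1-randomness* if the reals on which some member succeeds are exactly the non-1-random reals.

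**Theorem 1.5 (Threshold).** *For any set $\mathcal E$ of commissions, the following are equivalent:*

1. *the $\eta$-strategies with $\eta\in\mathcal E$ define 1-randomness;*
2. *$\sum_z\eta_z^2<\infty$ for some $\eta\in\mathcal E$;*
3. *a single monotonic $\eta$-strategy with $\eta\in\mathcal E$ defines 1-randomness.*

Barmpalias and L. Liu conjectured that a natural class of left-c.e. supermartingales defines 1-randomness only if one of its members does. Theorem 1.5 establishes this conclusion for every class specified by commissions, even when non-monotonic strategies are admitted. We make no claim about other classes.

### 1.2 Previous work

Muchnik [12] proved that left-c.e. supermartingales which bet only on even positions, or only on odd positions, do not define 1-randomness. Barmpalias, Fang and Lewis-Pye [1] treated effective mixtures of computable single-sided martingales. The questions of Kastermans and Hitchcock [5, §7.9] were answered in [3], by nesting finite games along the one tree that all monotonic strategies share. We take from [3] the idea that a bounded supermartingale has only a bounded amount of variance to spend.

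Non-monotonic betting was introduced in [13] and studied in [8, 11], among others. Petrović [14] defeated Kolmogorov–Loveland strategies inside small effectively open sets, using congruence conditions. The separation in [10] imposes parity equations on disjoint finite blocks. See [9, 15] for related recent work. Two ingredients of [10] reappear here: conditioning on infinitely many disjoint blocks, and classifying runs by a weak limit of their reading behavior. Our §2.1 adapts [10, Lemma 3] from single positions to finite sets.

The constraints used in [10] have descriptions that are short compared with their rank, and this is what enumerable strategies can exploit. A system of rank $r$ forces $r$ bits, at least half of them to the same value. So one of two single-sided strategies gains a factor $2^{r/2}$ on it, and a left-c.e. strategy can mix over all short descriptions. Our constraints have measure $2^{-r}$ and are chosen among a relatively large number of candidates, of the order of $2^r$ times a small factor. The commission is what makes that small saving possible.

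We also use the extractor of Kamp and Zuckerman [7], which sums bits modulo an integer, and a complex product of the kind used by Salem and Zygmund [16]. For monotonic strategies with $p$ total or empty, (1) is a supermartingale condition for interval forecasts [4]. Square-summability is the equivalence criterion of Kakutani [6] and Vovk [18], and the implication (2)$\Rightarrow$(3) of Theorem 1.5 is a routine version of it. A threshold of another kind, for the granularity of wagers, appears in [2].

### 1.3 Organization

In §2 we reduce Theorem 1.3 to a finite statement about strategies that read certain sets in a common order. That statement is proved in §3. Theorem 1.5 is proved in §4. The proofs use only standard facts from probability and computability, and do not assume the results of [3] or [10].

### 1.4 Notation

- $\mu$ is the uniform measure on $2^\omega$, and $\mathbb E$ and $\|\cdot\|_2$ refer to $\mu$. For a bit $c$, let $\hat c=2c-1$.
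- A set of reals is *supported on* $F\subseteq\omega$ if membership in it depends only on $x{\upharpoonright}F$.
- The *nodes* of a scan rule are the finite initial segments of its runs. The set $[\![\sigma]\!]$ of reals whose run passes through $\sigma$ is obtained by fixing the $|\sigma|$ bits read so far.
- The suffix $[s]$ denotes the stage-$s$ approximation. Thus $S[s]$ is a scan rule with finite domain.
- $(\mathcal U_n)$ is the standard universal Martin-Löf test. For every Martin-Löf test $(\mathcal W_n)$ and every $n_0$ there is $n$ with $\mathcal W_n\subseteq\mathcal U_{n_0}$.

## 2 Defeat non-monotonic strategies

Fix a list $(S_i,M_i,p_i,\eta^i)_{i\in\omega}$ of all strategies together with their commissions, subject to $\sum_z(\eta^i_z)^2=\infty$. The list is not effective, but each algorithm below uses only finitely many entries. Let $R_i(x)$ be the set of positions read by $S_i$ on $x$. For finite $A$, put

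$$E_i(A)=\{x:A\subseteq R_i(x)\}.$$

In §2.1 we define Borel sets $H_i$, where membership of $x$ in $H_i$ depends only on the run of $S_i$ on $x$. Informally, on $H_i$ the rule $S_i$ reads everything we constrain, and off $H_i$ it misses a great deal.

A *capital function for $i$* is a $[0,1]$-valued $N_i$ such that $(S_i,N_i,p_i)$ is an $\eta^i$-strategy. Let $N_i^\infty(x)$ be its limit along the run, or its last value if the run is finite. The limit exists almost surely, and $\mathbb E[N_i^\infty\mid[\![\sigma]\!]]\le N_i(\sigma)$. For finite $F$ define

$$Y_i^F(x)=\begin{cases}1&\text{if }x\in H_i\setminus E_i(F),\\ N_i^\infty(x)&\text{otherwise.}\end{cases}$$

The first clause treats a run as lost if it will see our later constraints while it can still return to an earlier one.

**Lemma 2.1 (Extension).** *Let $k\ge1$, $n_0\in\omega$ and $\varepsilon>0$. For each $i<k$, let $N_i$ be a capital function and let $G_i$ be a set supported on a finite set $F_i$. Then there are a finite set $F$, disjoint from every $F_i$, and a nonempty $P\subseteq\mathcal U_{n_0}$ supported on $F$, such that*

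$$\mathbb E\big[Y_i^{F_i\cup F}\,1_{G_i}\mid P\big]\le\mathbb E\big[Y_i^{F_i}\,1_{G_i}\big]+\varepsilon\qquad(i<k).$$

The proof has four ingredients.

1. *Masks* (§2.1). We find sets that each scan rule either reads completely or leaves largely unread. A rule of the second kind learns almost nothing about $P$.
2. *A common order* (§§2.2–2.3). Rules of the first kind can be made to read a long sequence of blocks in the same order. Each block yields one fair bit, and $P$ prescribes $r$ of these bits.
3. *Choosing the pattern* (§3.2). After $O(g)$ attempts we find prescribed values on which every strategy loses a factor $2^g$ to the commission.
4. *Choosing the window* (§3.3). After $O(2^{r-g})$ attempts we find $r$ consecutive blocks on which the capital enumerated so far is nearly constant, and on which little capital remains to be enumerated.

All the attempts together have measure $O(g2^{-g})$, so they fit inside a test. The dependencies are

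$$\text{Theorem 1.3}\ \Leftarrow\ \text{Lemma 2.1}\ \Leftarrow\ \text{Lemmas 2.2 and 2.7},\qquad\text{Lemma 2.7}\ \Leftarrow\ \text{Claims 3.1–3.4}.$$

*Proof of Theorem 1.3 using Lemma 2.1.* Given an integer $C_i>M_i(\emptyset)$, let $N_i(\sigma)=1$ if $M_i(\tau)>C_i$ for some $\tau\preceq\sigma$, and let $N_i(\sigma)=M_i(\sigma)/C_i$ otherwise. This function is left-c.e. and takes values in $[0,1]$. The required inequalities are trivial where it equals $1$, and are inherited from $M_i$ elsewhere. So it is a capital function, and $\mathbb E N_i^\infty\le M_i(\emptyset)/C_i$. Let $O_i$ be the open set of reals on whose run $M_i$ exceeds $C_i$. Then $Y_i^F=1$ on $O_i$ for every $F$.

We choose nonempty clopen sets $P_n\subseteq\mathcal U_n$ with pairwise disjoint finite supports $F^n$. For $i\le n$ put

$$G_{i,n}=\bigcap_{i\le m<n}P_m,\qquad F_{i,n}=\bigcup_{i\le m<n}F^m,\qquad\pi_n=\mu(G_{0,n}),\qquad\Phi_{i,n}=\mathbb E\big[Y_i^{F_{i,n}}\mid G_{i,n}\big].$$

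At stage $n$, first choose $C_n$ so that $\Phi_{n,n}=\mathbb EN_n^\infty\le2^{-n-3}\pi_n$. Then apply Lemma 2.1 to the sets $G_{i,n}$ for $i\le n$, with $n_0=n$ and $\varepsilon=2^{-n-4}\pi_n^2$, to obtain $P_n$. Since $P_n$ is independent of $G_{i,n}$ and $\mu(G_{i,n})\ge\pi_n$, we have

$$\Phi_{i,n+1}\le\Phi_{i,n}+2^{-n-4}\pi_n.$$

Hence $\Phi_{i,n}\le2^{-i-2}\pi_i$ for all $n\ge i$. As $\pi_n=\pi_i\,\mu(G_{i,n})$, it follows that

$$\mu(O_i\mid G_{0,n})\le\Phi_{i,n}/\pi_i\le2^{-i-2}.$$

So the closed sets $G_{0,n}\setminus\bigcup_{i\le n}O_i$ are nonempty. They decrease with $n$, and therefore have a common point $x$. This real lies in every $\mathcal U_n$, and each $M_i$ is bounded by $C_i$ on its run. ∎

### 2.1 Masks

For $m\ge1$, call a finite set $A$ *$m$-large* if $\min A\ge m$ and $A$ contains pairwise disjoint sets $A_{i,j}$, for $i,j<m$, with $\sum_{z\in A_{i,j}}(\eta^i_z)^2\ge1$. Such sets exist because the series diverge. For fixed $m$ the property is decidable. An $nm$-large set contains $n$ pairwise disjoint $m$-large sets. Put

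$$\rho(A)=\sum_i2^{-i}\mu(E_i(A)),\qquad\alpha=\lim_m\ \sup\{\rho(A):A\text{ is }m\text{-large}\}.$$

The suprema decrease with $m$, so the limit exists. Choose $m$-large sets $A_m$ with $\rho(A_m)\to\alpha$. After passing to a subsequence, we may assume that for each $i$ the indicators of $E_i(A_m)$ converge weakly in $L^2(\mu)$ to some $h_i$ with $0\le h_i\le1$. The functions of the run of $S_i$ form a closed subspace, so we may take $h_i$ to be a Borel function of that run. Define

$$H_i=\{x:h_i(x)=1\}.$$

Testing weak convergence against $1_{H_i}$ gives

$$\mu\big(H_i\setminus E_i(A_m)\big)\to0.\tag{2}$$

Moreover, for all $k$, $J$ and $\gamma>0$ there are arbitrarily large $m_1,\dots,m_J$ with

$$\mu\Big(\bigcap_{j\le J}E_i(A_{m_j})\Big)<\mathbb E h_i^J+\gamma\qquad(i<k).\tag{3}$$

To see this, replace the $J$ factors of $h_i^J$ by indicators one at a time. By weak convergence, each replacement changes the expectation by less than $\gamma/J$ if the index is large enough. Note also that $\mathbb Eh_i^J\to\mu(H_i)$ as $J\to\infty$.

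Let $D_i(A,d)=\{x:|A\setminus R_i(x)|\le d\}$, the set on which $S_i$ misses at most $d$ positions of $A$.

**Lemma 2.2.** *For every $k$ and $\varepsilon>0$ there is a c.e. set $\mathcal K$ of pairs $(A,d)$ with the following properties.*

- *(a) If $(A,d)\in\mathcal K$ then $|A|>d$, and for all $i<k$,*
$$\mu(H_i\setminus E_i(A))\le\varepsilon,\qquad\mu(D_i(A,d)\setminus H_i)\le\varepsilon.$$
- *(b) For all $d$ and $\gamma>0$ there are sets $A$, with $\min A$ arbitrarily large, such that $(A,d)\in\mathcal K$ and $\mu(H_i\,\triangle\,E_i(A))<\gamma$ for all $i<k$.*

*Proof.* Let $\varepsilon_0$ be a positive rational at most $\varepsilon/4$. Fix the following finite data:

- an integer $J\ge1$ and rationals $\beta_i$ with $\mathbb Eh_i^J<\beta_i<\mu(H_i)+\varepsilon_0$, for $i<k$;
- clopen sets $K_i$ with $\mu(K_i\triangle H_i)<\varepsilon_0$, for $i<k$;
- a number $\zeta>0$ with $6J2^k\zeta\le\varepsilon_0$, and an $m_0$ such that $\rho(B)<\alpha+\zeta$ for all $m_0$-large $B$;
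- an integer $k'\ge k$ with $\sum_{i\ge k'}2^{-i}<\zeta$, and a rational $\alpha'\in(\alpha-2\zeta,\alpha-\zeta)$.

Enumerate $(A,d)$ into $\mathcal K$ upon finding a stage $s$ and sets $B_1,\dots,B_J\subseteq A$ such that:

1. each $B_j$ contains $2d+2$ pairwise disjoint $m_0$-large sets;
2. $\sum_{i<k'}2^{-i}\mu(E_i(B_j)[s])>\alpha'$ for each $j$;
3. $\mu(\bigcap_jE_i(B_j)[s])<\beta_i$ and $\mu(K_i\setminus E_i(A)[s])<\varepsilon_0$ for each $i<k$.

For (a), condition 1 gives $|A|>d$, and condition 3 gives $\mu(H_i\setminus E_i(A))\le2\varepsilon_0$. Let $B\subseteq B_j$ be $m_0$-large. Then $E_{i'}(B)\supseteq E_{i'}(B_j)[s]$ for every $i'$, so condition 2 yields

$$2^{-i}\mu\big(E_i(B)\setminus E_i(B_j)[s]\big)\le\rho(B)-\alpha'<3\zeta\qquad(i<k).$$

On $D_i(A,d)$, at least half of the sets in condition 1 are read completely. By Markov's inequality,

$$\mu\big(D_i(A,d)\setminus E_i(B_j)[s]\big)\le6\cdot2^k\zeta.$$

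Summing over $j$ and using condition 3, we get $\mu(D_i(A,d))\le\mu(H_i)+2\varepsilon_0$. Now $D_i(A,d)$ contains $E_i(A)$, and hence all of $H_i$ except for measure $2\varepsilon_0$. So $\mu(D_i(A,d)\setminus H_i)\le4\varepsilon_0$.

For (b), take $B_1,\dots,B_J$ from (3), with the intersection having measure less than $\beta_i$. Take a second family from (3), long enough that its intersection has measure less than $\mu(H_i)+\gamma/3$. Let $A$ be the union of both families. If all indices are large, then (2) makes $\mu(H_i\setminus E_i(A))$ as small as we wish. This gives $\mu(H_i\triangle E_i(A))<\gamma$, and conditions 1–3 hold at all large stages. ∎

### 2.2 Blocks and windows

Fix $k$. The commissions may tend to zero, so a single position need not cost a strategy much. We collect many small commissions into one fair bit.

**Definition 2.3 (Blocks).** A *block* consists of pairwise disjoint finite sets $Q^0,\dots,Q^{k-1},U$ and dyadic rationals $\theta_z$ for $z\in Q=\bigcup_iQ^i$, such that

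$$0\le\theta_z\le\eta^i_z\quad(z\in Q^i),\qquad\frac1{2k}\le\sum_{z\in Q^i}\theta_z^2\le\frac1k.$$

Put

$$\varphi(x)=\frac14\operatorname{Im}\prod_{z\in Q}\big(1+\sqrt{-1}\,\theta_z\widehat{x(z)}\big).$$

We require $U$ to be large enough that $2^{|U|}(1+\varphi)/2$ is always an integer. The *symbol* $v(x)$ of the block is $+1$ if the number with binary digits $x{\upharpoonright}U$ is less than this integer, and $-1$ otherwise.

Every partial product in the definition of $\varphi$ has modulus at most $\sqrt e<2$ and mean $1$. Hence $|\varphi|<1/2$ and $\mathbb E\varphi=0$. Given all bits outside $U$, the symbol has mean $\varphi$, so it is a fair bit. Every $k$-large set contains suitable sets $Q^i$: scale the commissions down, and approximate them from below by dyadic rationals.

**Definition 2.4 (Layouts and pieces).** An *$(r,\ell)$-layout* consists of a finite set $A$, called the *mask*, and a sequence of $r\ell$ blocks, with all these sets disjoint. The blocks are divided into *windows* $1,\dots,\ell$, each made of $r$ consecutive blocks.

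Let $a_1(x),\dots,a_r(x)\in\{\pm1\}$ encode the binary digits of $\sum_{z\in A}x(z)\bmod2^r$. Let $v_{j,b}$ be the symbol of the $b$th block of window $j$. For $u\in\{\pm1\}^{\le r}$ put

$$P_{j,u}=\{x:v_{j,b}(x)=u(b)\,a_b(x)\text{ for }1\le b\le|u|\}.$$

When $|u|=r$ we call this set a *piece*.

**Claim 2.5.** *Let $P=P_{j,w}$ be a piece, and condition on the values of finitely many bits. If none of them lies in window $j$, then $P$ has probability $2^{-r}$. If at least $d$ positions of $A$ remain free, then $P$ has probability at most $2^{-r}+\cos^d(\pi2^{-r})$.*

*Proof.* The first statement holds because the symbols are independent fair bits. For the second, fix also all relevant bits outside $A$. Then $P$ prescribes the residue modulo $2^r$ of a sum of at least $d$ fair bits. Each nontrivial Fourier coefficient of this residue has modulus at most $\cos^d(\pi2^{-r})$. Fourier inversion gives the bound. ∎

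**Definition 2.6 (Orderly strategies).** List the sets of a layout as $A,Q_1,U_1,\dots,Q_{r\ell},U_{r\ell}$. A strategy is *orderly* if its capital lies in $[0,1]$, its scan rule has an explicitly given finite domain, and on every real it reads each listed set completely before touching a later one. It may read other positions at any time.

*Checkpoint $j$* of a run is the node at which it is about to read its first position of window $j$. Checkpoint $\ell+1$ is its last node.

Given orderly strategies indexed by $i<k$, let $X^i_j$ be the capital of the $i$th one at checkpoint $j$.

**Lemma 2.7.** *Let $k\ge1$ and let $\varepsilon\in(0,1)$ be rational. From $n$ one can compute $r$ and $\ell$ with the following property. Given an $(r,\ell)$-layout and an orderly $\eta^i$-strategy for each $i<k$, one can effectively enumerate at most $2^{r-n}$ pieces, one of which, $P_{j,w}$, satisfies*

$$\mathbb E[X^i_{j+1}\mid P_{j,w}]\le\mathbb EX^i_1+5\varepsilon\qquad(i<k).$$

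We prove this in §3.

### 2.3 Reducing to orderly strategies

*Proof of Lemma 2.1 using Lemma 2.7.* It suffices to obtain the error $12\varepsilon$ for rational $\varepsilon\in(0,1)$. Fix $\mathcal K$ as in Lemma 2.2. Put $H_i^*=H_i\cap E_i(F_i)$, and fix rationals $\beta_i^*$ with

$$\mu(H_i^*)-\varepsilon<\beta_i^*<\mu(H_i^*).$$

By bounded convergence, fix $t_0$ such that

$$\mathbb E\sup_\sigma|N_i(\sigma)-N_i^\infty|\le\varepsilon\qquad(i<k),\tag{4}$$

where $\sigma$ ranges over the nodes of the run of length at least $t_0$, and an empty supremum is $0$. These choices are not effective, but they do not depend on the parameter $n$ below.

**Finding a layout.** Given $n$, compute $r,\ell$ from Lemma 2.7, and $d\ge t_0$ with $\cos^d(\pi2^{-r})<\varepsilon2^{-r}$. For a layout disjoint from all the $F_i$ and a stage $s$, define two clopen sets:

- $V_i$ is the set of reals on which $S_i[s]$ reads all of $A\cup F_i$ before touching any block;
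- $V_i'\subseteq V_i$ is the set on which it then also reads $Q_1,U_1,\dots,Q_{r\ell},U_{r\ell}$ completely and in order.

Search for such a layout and stage with $(A,d)\in\mathcal K$ and

$$\mu(V_i)>\beta_i^*,\qquad\mu(V_i\setminus V_i')<\varepsilon2^{-r}\qquad(i<k).\tag{5}$$

We show that the search ends. Let $\gamma>0$ be small, and take $A$ from Lemma 2.2(b). Choose $s_0$ so that, for each $i<k$, the rule $S_i[s_0]$ reads $A\cup F_i$ on all of $E_i(A\cup F_i)$ except for measure $\gamma$.

Now choose $Q_1,U_1,Q_2,\dots$ in turn, with increasing stages $s_1,s_2,\dots$. The $m$th set is a subset of a late member of the sequence in (2). It lies beyond all sets chosen so far, all the $F_i$, and the ranges of all the $S_i[s_{m-1}]$. By (2), we can arrange that each $S_i[s_m]$ reads it on all of $H_i$ except for measure $\gamma$. Let $s$ be the last of these stages.

If $S_i[s_0]$ reads $A\cup F_i$ on $x$, then $x\in V_i$. So $\mu(V_i)\ge\mu(H_i^*)-2\gamma$. Also $V_i\subseteq E_i(A\cup F_i)$. Hence, apart from a set of measure $(2+2r\ell)\gamma$, every $x\in V_i$ lies in $H_i$ and has each set read by its designated stage. Such an $x$ belongs to $V_i'$. So (5) holds for small $\gamma$.

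**The orderly strategies.** Take the first layout and stage found. Let $T_i$ follow $S_i[s]$ for as long as that rule is defined and respects the order $A\cup F_i,Q_1,U_1,\dots$. Call the first node where this fails the *break*. From the break on, $T_i$ reads what remains of these sets, in order, and halts. Call the first node at which $T_i$ has read all of $A\cup F_i$ the *start*. Note that $x\in V_i$ exactly when the break does not come strictly before the start.

Give $T_i$ capital $1$ before the start. Membership in $V_i\cap G_i$ is decided at the start. Outside this set, the capital is $0$ from the start on. Inside it, the capital is $N_i$ from the start to the break, and constant afterwards. Use the declarations $p_i$ before the break and none afterwards. This is an orderly $\eta^i$-strategy, obtained effectively.

Let $\mathcal W_n$ be the union of the pieces that Lemma 2.7 enumerates against these strategies. Then $\mu(\mathcal W_n)\le2^{-n}$, and the construction is uniform in $n$. So $(\mathcal W_n)$ is a Martin-Löf test. Fix $n$ with $\mathcal W_n\subseteq\mathcal U_{n_0}$. Let $P=P_{j,w}$ be the piece supplied by Lemma 2.7, and let $F$ consist of $A$ and the positions of window $j$.

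Fix $i<k$. Write $Y=Y_i^{F_i}$, $Y'=Y_i^{F_i\cup F}$ and $D=D_i(A,d)$. We estimate separately on $V_i$ and on its complement.

**Case (a): the runs in $V_i$.** Let $\sigma$ be checkpoint $j+1$ of the run of $T_i$ on some real in $V_i'$. Then $\sigma$ is also a node of $S_i$, and $F_i\cup F$ has been read there. On $[\![\sigma]\!]$ we therefore have $Y'=N_i^\infty$, both $1_P$ and $1_{G_i}$ are constant, and $X^i_{j+1}=N_i(\sigma)1_{G_i}$. These sets $[\![\sigma]\!]$ are disjoint and cover $V_i'$. Using $\mathbb E[N_i^\infty\mid[\![\sigma]\!]]\le N_i(\sigma)$, then (5) and Lemma 2.7, we get

$$\mathbb E[Y'1_{G_i\cap V_i}\mid P]\le\mathbb E[X^i_{j+1}\mid P]+\varepsilon\le\mathbb EX^i_1+6\varepsilon.$$

Now $\mathbb EX^i_1$ is at most the expected capital at the start. The start has length at least $|A|>t_0$. So (4) and $N_i^\infty\le Y$ give

$$\mathbb E[Y'1_{G_i\cap V_i}\mid P]\le\mathbb E[Y1_{G_i\cap V_i}]+7\varepsilon.\tag{6}$$

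**Case (b): the other runs.** For $x\notin V_i$, no block has been touched at the break. Continue the true run of $S_i$ from the break. Stop it at the first node, possibly the break itself, at which at most $d$ positions of $A$ are unread. Such a node exists exactly when $x\in D$.

At each node $\sigma$ of this stopped run from the break on, either no block has been touched or at least $d$ positions of $A$ are unread. By Claim 2.5,

$$\mu\big(P\mid[\![\sigma]\!],\,x{\upharpoonright}F_i\big)\le(1+\varepsilon)2^{-r}.$$

By Lévy's upward theorem, the same bound holds almost surely off $V_i$ when we condition on $x{\upharpoonright}F_i$ and the entire stopped run.

Let $f=1$ on $D$, and $f=\max(N_i^\infty,1_{H_i})$ off $D$. Then $Y'\le f$, and off $V_i$ the value of $f$ is determined by the stopped run. Hence

$$\mathbb E[Y'1_{G_i\setminus V_i}\mid P]\le(1+\varepsilon)\,\mathbb E[f1_{G_i\setminus V_i}]\le\mathbb E[f1_{G_i\setminus V_i}]+\varepsilon.$$

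Off $V_i$ we have $f\le Y$, except possibly on the three sets

$$H_i\setminus E_i(A),\qquad D\setminus H_i,\qquad H_i^*\setminus V_i.$$

The first two have measure at most $\varepsilon$ each, by Lemma 2.2(a). Since $V_i\subseteq H_i^*\cup(D\setminus H_i)$, the first inequality of (5) shows that the third has measure at most $2\varepsilon$. Therefore

$$\mathbb E[Y'1_{G_i\setminus V_i}\mid P]\le\mathbb E[Y1_{G_i\setminus V_i}]+5\varepsilon.$$

Adding (6) completes the proof. ∎

**Remark 2.8.** In this section, inequality (1) was only passed on to the orderly strategies. Its force is used in §3.

## 3 Defeat orderly strategies

We now prove Lemma 2.7. As in [3], it may be read as a finite game: we enumerate pieces, and the opponent raises capital and declares outcomes. For a positive integer $g$, put

$$\Gamma=18g,\qquad m=\Big\lceil\frac{128k(\Gamma+1)}{\varepsilon}\Big\rceil,\qquad\kappa=\frac{\varepsilon}{400k},\qquad t^*=\Big\lfloor\frac{k(\Gamma+1)}{\kappa}\Big\rfloor.$$

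Since $t^*$ grows linearly with $g$, we can compute $g$ such that

$$2^{-g/2}\le\varepsilon,\qquad2k(t^*+1)\le\varepsilon2^{g-n}.\tag{7}$$

Then put

$$r=m(t^*+1),\qquad\delta=\varepsilon2^{g-r},\qquad q^*=\lfloor k/\delta\rfloor,\qquad\ell=\Lambda(q^*+2),$$

where $\Lambda$ is the least integer greater than $3k4^r/\delta^2$. Note that $r\ge g$, so $\delta\le\varepsilon$.

Fix an $(r,\ell)$-layout and orderly strategies $(T_i,N_i,p_i)$ for $i<k$. In §§3.1–3.2 we also fix a window $j$, and number its blocks $1,\dots,r$. Write $\nu_u=\mu(\cdot\mid P_{j,u})$, and let $\mathbb E_u$ denote expectation under $\nu_u$.

### 3.1 Making the strategies pay

Fix $i$, and consider a node $\sigma$ of $T_i$ that is about to read a position $z$ in the set $Q$ of block $b$. Let $\Pi_\sigma$ be the product of the factors in Definition 2.3 over the positions of $Q$ already read. Put

$$\varphi_\sigma=\tfrac14\operatorname{Im}\Pi_\sigma,\qquad\Delta_\sigma=\tfrac14\theta_z\operatorname{Re}\Pi_\sigma.$$

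Then $\varphi_\sigma=\mathbb E[\varphi\mid[\![\sigma]\!]]$, and reading the bit $c$ changes this conditional expectation by $\hat c\Delta_\sigma$. Also $|\Delta_\sigma|\le\theta_z/2$.

Suppose $b\le|u|$. At $\sigma$ the strategy has read the mask and the earlier blocks. It has not touched the set $U$ of block $b$, nor any later block. So the density of $\nu_u$, conditioned on the run up to $\sigma$, is

$$2^{b-1}\,1_{P_{j,u{\upharpoonright}(b-1)}}\cdot\big(1+u(b)a_b\varphi_\sigma\big).\tag{8}$$

At the moment when $Q$ has been read completely, the same formula holds with $\varphi$ in place of $\varphi_\sigma$. Before block $b$ is touched, $\nu_u$ and $\nu_{u\upharpoonright(b-1)}$ give the run the same distribution.

By (8), under $\nu_u$ the bit read at $\sigma$ equals $c$ with probability $(1+\hat c\lambda_\sigma)/2$, where

$$\lambda_\sigma=\frac{u(b)a_b\Delta_\sigma}{1+u(b)a_b\varphi_\sigma},\qquad\tfrac23|\Delta_\sigma|\le|\lambda_\sigma|\le\theta_z,\qquad|\lambda_\sigma|<1.\tag{9}$$

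Give $\sigma$ the *weight* $\Delta_\sigma^2$ if $z\in Q^i$. All other nodes have weight $0$. A node of positive weight *leans* toward the outcome $c$ with $\hat c\lambda_\sigma>0$. We call it

- *free* if $p_i(\sigma){\downarrow}=c$;
- *charged* if it is not free;
- *locked* if $p_i(\sigma){\downarrow}=1-c$.

Locked nodes are charged, and being locked is a c.e. property. Changing the sign of $u(b)$ exchanges the free and the locked nodes of block $b$. Let $\mathrm{Ch}_i(u)$ and $\mathrm{Lk}_i(u)$ be the total weights of the charged and of the locked nodes that the run meets in the first $|u|$ blocks.

**Claim 3.1.** *Let $W_b$ be the total weight that the run meets in block $b$. Then $W_b\le1$. If $b\le|u|$, then the $\nu_u$-conditional expectation of $W_b$, given the run before block $b$ is touched, is at least $1/(64k)$.*

*Proof.* The upper bound follows from $\sum_{z\in Q}\theta_z^2\le1$. Under $\mu$, the real part of the running product is a martingale that starts at $1$. So for each $z\in Q^i$, its square has conditional mean at least $1$ at the node where $z$ is about to be read. Thus $W_b$ has $\mu$-conditional mean at least

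$$\frac1{16}\sum_{z\in Q^i}\theta_z^2\ge\frac1{32k}.$$

The value $W_b$ is known once $Q$ has been read. By (8), passing to $\nu_u$ multiplies conditional probabilities at that point by at least $1/2$. ∎

For $w\in\{\pm1\}^r$ define

$$L=\prod_\sigma(1+\hat c_\sigma\lambda_\sigma),$$

where $\sigma$ ranges over the charged nodes of the run in window $j$, and $c_\sigma$ is the bit read at $\sigma$. The function $L$ is used only in the analysis and need not be computable.

**Claim 3.2.** *Given the run up to checkpoint $j$, the $\mu$-conditional mean of $L$ is $1$. Moreover,*

$$\|L\|_2\le2^r,\qquad\mathbb E[LX^i_{j+1}]\le\mathbb EX^i_j,\qquad\nu_w\big(\mathrm{Ch}_i(w)\ge\Gamma,\ L<2^g\big)\le\varepsilon.$$

*Proof.* The partial products of $L$ form a $\mu$-martingale. A step at position $z$ multiplies the conditional second moment by at most $1+\theta_z^2$. Each position is read once, so $\mathbb EL^2\le e^r\le4^r$.

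At a charged node, (1) holds for the outcome toward which the node leans, and $|\lambda_\sigma|\le\theta_z\le\eta^i_z$. A convex combination of (1) and the supermartingale inequality gives

$$N_i(\sigma)\ge\sum_{c<2}\frac{1+\hat c\lambda_\sigma}2\,N_i(\sigma c).$$

So the capital multiplied by the partial product of $L$ is a $\mu$-supermartingale. This proves the second inequality.

Under $\nu_w$, the conditional mean of $(1+\hat c_\sigma\lambda_\sigma)^{-1/2}$ at a charged node is

$$\frac{\sqrt{1+\lambda_\sigma}+\sqrt{1-\lambda_\sigma}}2\le1-\frac{\lambda_\sigma^2}8\le\exp(-\Delta_\sigma^2/18),$$

by (9). Hence $\mathbb E_w\big[L^{-1/2}\exp(\mathrm{Ch}_i(w)/18)\big]\le1$. On the event in the claim, the integrand is at least $2^{-g/2}e^g\ge2^{g/2}$. Markov's inequality and (7) finish the proof. ∎

### 3.2 Choosing the pattern

A strategy may wait until it sees our pattern $w$, and then declare outcomes that make most nodes free. We respond by changing one sign. Declarations are permanent, so this makes progress that cannot be undone.

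**Claim 3.3.** *Uniformly in $j$, one can enumerate at most $t^*+1$ patterns $w\in\{\pm1\}^r$, the last of which satisfies*

$$\nu_w\big(\mathrm{Ch}_i(w)<\Gamma\big)\le\varepsilon\qquad(i<k).$$

*Proof.* Consider the uniformly left-c.e. reals

$$\Psi(u)=\sum_{i<k}\mathbb E_u\min\big(\mathrm{Lk}_i(u),\Gamma+1\big)\le k(\Gamma+1).$$

Let $u_0$ be empty. Given $u_t$, search for $u_{t+1}\succ u_t$ with

$$|u_{t+1}|\le|u_t|+m,\qquad\Psi(u_{t+1})>(t+1)\kappa.$$

For each $u_t$ that is defined, enumerate its extension by $+1$'s to length $r$. The bound on $\Psi$ shows that $u_t$ can be defined only for $t\le t^*$. In particular, $|u_t|+m\le r$.

Let $u=u_t$ be the last string defined, and let $w$ be its extension. Suppose that $\nu_w(\mathrm{Ch}_i(w)<\Gamma)>\varepsilon$ for some $i$. For $|u|<b\le|u|+m$, let $I_b$ be the indicator of the event $\mathrm{Ch}_i(w{\upharpoonright}(b-1))<\Gamma$. This event is decided before block $b$ is touched, and it has $\nu_w$-probability greater than $\varepsilon$. By Claim 3.1,

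$$\sum_b\mathbb E_w[I_bW_b]\ge\frac{m\varepsilon}{64k}.$$

On every run, the charged nodes contribute at most $\Gamma+1$ to $\sum_bI_bW_b$. Let $W_b^{\mathrm f}$ be the weight of the free nodes in block $b$. By the choice of $m$, some $b$ satisfies

$$\mathbb E_w[I_bW_b^{\mathrm f}]\ge\frac{\varepsilon}{128k}.$$

Let $u'$ be $w{\upharpoonright}(b-1)$ followed by $-1$. The nodes counted by $W_b^{\mathrm f}$ are locked for $u'$. Also, $I_b=1$ implies $\mathrm{Lk}_i(u)<\Gamma$. Since $W_b^{\mathrm f}\le1$, we obtain

$$\min\big(\mathrm{Lk}_i(u'),\Gamma+1\big)\ge\min\big(\mathrm{Lk}_i(u),\Gamma+1\big)+I_bW_b^{\mathrm f}.$$

The last term is known once the set $Q$ of block $b$ has been read. At that point, by (8) and $|\varphi|<1/2$, the density of $\nu_{u'}$ is at least one third of that of $\nu_w$. So this term has $\nu_{u'}$-mean at least $\varepsilon/(384k)>\kappa$.

For every $i'<k$ we have $\mathrm{Lk}_{i'}(u')\ge\mathrm{Lk}_{i'}(u)$, and $\mathrm{Lk}_{i'}(u)$ has the same distribution under $\nu_{u'}$ and $\nu_u$. Therefore

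$$\Psi(u')>\Psi(u)+\kappa\ge(t+1)\kappa.$$

So the search for $u_{t+1}$ would have succeeded, which is a contradiction. ∎

### 3.3 Choosing the window

We try the windows from right to left. Expected capital can only increase in that direction, so capital enumerated against one attempt still counts at the next.

**Claim 3.4.** *One can enumerate at most $q^*+1$ windows such that, for one of them, $j$, there is a stage $s$ with*

$$\big\|X^i_{j+1}[s]-X^i_j[s]\big\|_2\le2^{-r}\delta,\qquad\mathbb E\big[X^i_j-X^i_j[s]\big]\le\delta\qquad(i<k).$$

*Proof.* For each $i$, the sequence $(X^i_j)_j$ is a $[0,1]$-valued supermartingale. Dropping the index $i$, we have

$$\begin{aligned}\mathbb E(X_{j+1}-X_j)^2&=\mathbb EX_{j+1}^2-\mathbb EX_j^2+2\,\mathbb E[X_j(X_j-X_{j+1})]\\&\le\mathbb EX_{j+1}^2-\mathbb EX_j^2+2\,\mathbb E[X_j-X_{j+1}].\end{aligned}$$

These bounds sum over $j$ to at most $3$. Hence any $\Lambda$ consecutive windows include one with

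$$\sum_i\big\|X^i_{j+1}-X^i_j\big\|_2^2<4^{-r}\delta^2.\tag{10}$$

Divide the windows into groups of $\Lambda$ consecutive ones, numbered $0,\dots,q^*+1$ from right to left. For each $q$, search for a window $j$ in group $q$ and a stage $s$ such that (10) holds for the stage-$s$ approximations and

$$\sum_i\mathbb EX^i_j[s]\ge q\delta.$$

Enumerate the first window found for each $q$. The search succeeds for $q=0$. It fails for $q=q^*+1$, because $(q^*+1)\delta>k$.

Let $q$ be the greatest index for which it succeeds, with witnesses $j$ and $s$. Group $q+1$ contains a window $j'<j$ that satisfies (10). The search for $q+1$ fails, so $\sum_i\mathbb EX^i_{j'}\le(q+1)\delta$. Consequently,

$$\sum_i\mathbb EX^i_j\le\sum_i\mathbb EX^i_{j'}\le(q+1)\delta\le\sum_i\mathbb EX^i_j[s]+\delta.$$

Each difference $X^i_j-X^i_j[s]$ is nonnegative, so the claim follows. ∎

### 3.4 Proof of Lemma 2.7

For each window $j$ enumerated by Claim 3.4, enumerate $P_{j,w}$ for each pattern $w$ given by Claim 3.3. By (7), the number of pieces is at most

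$$(q^*+1)(t^*+1)\le\frac{2k}{\delta}(t^*+1)\le2^{r-n}.$$

Let $j$ and $s$ be as in Claim 3.4, and let $w$ be the last pattern for window $j$. Fix $i<k$ and write

$$X=X^i_j,\qquad X'=X^i_{j+1},\qquad\underline X=X^i_j[s],\qquad\underline X'=X^i_{j+1}[s].$$

We bound separately the capital $\underline X'$ enumerated by stage $s$ and the remainder $X'-\underline X'$. Recall that $\nu_w\le2^r\mu$.

The variable $\underline X$ is known at checkpoint $j$, so it has the same distribution under $\nu_w$ and $\mu$. By Claim 3.4,

$$\mathbb E_w\underline X'\le\mathbb E\underline X+2^r\|\underline X'-\underline X\|_2\le\mathbb EX^i_1+\varepsilon.\tag{11}$$

For the remainder, Claim 3.2 gives $\mathbb E[LX']\le\mathbb EX$ and $\mathbb E[L\underline X]=\mathbb E\underline X$. By Cauchy–Schwarz and Claim 3.4,

$$\mathbb E\big[L(X'-\underline X')\big]\le\mathbb E[X-\underline X]+\|L\|_2\,\|\underline X'-\underline X\|_2\le2\delta.$$

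Claims 3.2 and 3.3 give $\nu_w(L<2^g)\le2\varepsilon$. Since $0\le X'-\underline X'\le1$, we conclude that

$$\mathbb E_w[X'-\underline X']\le2\varepsilon+2^{r-g}\,\mathbb E\big[L(X'-\underline X')\big]\le2\varepsilon+2^{r-g}\cdot2\delta=4\varepsilon.$$

Adding (11) proves Lemma 2.7. This completes the proof of Theorem 1.3. ∎

## 4 Subclasses defined by commissions

*Proof of Theorem 1.5.* No strategy succeeds on a 1-random real. Indeed, by Ville's inequality, the set of reals on whose run $M$ exceeds $C$ has measure at most $M(\emptyset)/C$, and it is effectively open uniformly in $C$. So (3) implies (1). By Theorem 1.3, (1) implies (2).

Assume (2), and put $K=\prod_z(1+\eta_z^2)<\infty$. For a clopen set $B$, define $M_B$ to be the indicator of $B$ on all sufficiently long strings. Extend it backwards by

$$M_B(\sigma)=\max_{c<2}\Big(\frac{1+\eta_{|\sigma|}}2\,M_B(\sigma c)+\frac{1-\eta_{|\sigma|}}2\,M_B(\sigma(1-c))\Big).$$

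This is a computable supermartingale, nondecreasing in $B$, and it satisfies (1) for both outcomes. By Cauchy–Schwarz,

$$M_B(\sigma)^2\le(1+\eta_{|\sigma|}^2)\,\frac{M_B(\sigma0)^2+M_B(\sigma1)^2}2.$$

By induction, $M_B(\sigma)^2\le K2^{|\sigma|}\mu(B)$. It follows that

$$M=\sum_n\ \sup_sM_{\mathcal U_n[s]}$$

is finite everywhere and left-c.e. The inequalities pass to increasing limits and to sums. So $M$ is a monotonic $\eta$-strategy with no declarations. Along any real in $\bigcap_n\mathcal U_n$, each summand is eventually $1$, so $M$ succeeds. This proves (3). ∎

## 5 Conclusion

For restrictions attached to positions, the choice of the order of play does not change which classes define 1-randomness. If every permitted commission has a divergent sum of squares, one non-random real defeats all the strategies in all orders. If some permitted commission is square-summable, one left-to-right strategy already suffices.

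Our proof uses the fact that the commission depends only on the position being read. This lets us choose each block without knowing what the strategies have seen elsewhere. It does not apply when an adaptive scan rule can decide where its restriction falls, and we leave the simplest such case open:

> Is there a non-1-random real $x$ such that, for every scan rule, no muchgale succeeds on the run on $x$, where the forbidden steps are counted along the run rather than by position in $x$?
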